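\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title{A short proof that algebraic $C(4)\&T(4)$ groups are bi-automatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Groups with a finite $C(4)\&T(4)$ presentation are known to be bi-automatic, by work of Gersten and Short completed by Weiss, and also by the theory of Helly groups. We give a short proof whose only outside tools are van Kampen's lemma and Euler's formula. It rests on one property of the incidence graph of group elements and relator cells: vertices of a sphere which have a common neighbor farther from the center also have a common neighbor closer to it. This property yields the normal forms, an explicit automaton for them, and fellow-travelling at both ends.
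\end{abstract}

\section{Introduction}

Let $\langle X\mid\RR\rangle$ be a finite presentation in which the relators are non-empty cyclically reduced words and $\RR$ is closed under inversion and cyclic permutation. A \emph{piece} is a common prefix of two different elements of $\RR$. The \emph{algebraic $C(4)\&T(4)$ condition} consists of two requirements:
\begin{description}
\item[$C(4)$:] No element of $\RR$ is a concatenation of fewer than four pieces.
\item[$T(4)$:] There are no $R_1,R_2,R_3\in\RR$ for which cancellation occurs in each of $R_1R_2$, $R_2R_3$ and $R_3R_1$.
\end{description}

S.~Gersten and H.~Short treated such presentations first when pieces have length one and relators have length four \cite{GS90}, and then in general \cite{GS91}. U.~Weiss \cite{Wei10} pointed out a gap in the general argument and proved the following theorem.

\begin{theorem}\label{thm:main}
Every group with a finite presentation satisfying the algebraic $C(4)\&T(4)$ condition is bi-automatic.
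\end{theorem}

A second proof is due to Chalopin, Chepoi, Genevois, Hirai and Osajda \cite{CCGHO}, who show that these groups are Helly and that Helly groups are bi-automatic. Our purpose is to give a simpler proof than either. We place no restriction on the lengths of pieces or relators, and relators may be proper powers.

Say that a connected bipartite graph with path metric $d$ has the \emph{descent property} if the following holds for every vertex $o$ and every $k\geq1$:
\begin{quote}
If a non-empty set of vertices at distance $k$ from $o$ has a common neighbor at distance $k+1$ from $o$, then it has a common neighbor at distance $k-1$ from $o$.
\end{quote}
We deduce Theorem \ref{thm:main} from a criterion which does not mention relators.

\begin{theorem}\label{thm:criterion}
Let a group $G$ act by automorphisms on a connected, locally finite, bipartite graph $\Gamma$. Assume that:
\begin{enumerate}
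\item One of the two parts of $\Gamma$ is the set $G$, on which $G$ acts by left multiplication.
\item $\Gamma$ has the descent property.
\end{enumerate}
Then $G$ is bi-automatic.
\end{theorem}

The criterion is applied to the graph which joins each group element to the relator cells containing it. This is essentially the graph underlying Hoda's quadrization \cite{Hod20}, and the descent property comes from metric graph theory \cite{BDS87,Ban88}. The normal forms follow the pattern of the directed geodesics of Januszkiewicz and \'Swi\k{a}tkowski \cite{JS06}; directed geodesics in bipartite graphs, together with a local characterization, have been announced by Hoda and Munro (see \cite{HH26}). No result of these papers is used. The savings come mainly from two arguments. Lemma \ref{lem:corners} extracts all the geometry we need from one van Kampen diagram, with no prior information on how cells embed or intersect. Lemma \ref{lem:fellow} obtains fellow-travelling at both ends directly from the descent property.

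Sections \ref{sec:prelim} and \ref{sec:diagrams} fix terminology and record the facts on diagrams that we need. Theorem \ref{thm:criterion} is proved in Section \ref{sec:criterion}. The graph of cells is studied in Section \ref{sec:cells}, and Section \ref{sec:end} puts the two parts together. The Appendix compares the argument with earlier ones and gives more detailed attributions.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
Let $W$ be a word in generators of a group $G$, and let $\Gamma$ be a connected bipartite graph.
\begin{enumerate}
\item $|W|$ is the length of $W$, $\overline W$ is its value in $G$, and $\eps$ is the empty word. We write $W(k)$ for the prefix of length $\min(k,|W|)$.
\item When a base vertex $o$ of $\Gamma$ is understood, the \emph{level} of a vertex $v$ is $d(o,v)$. Since $\Gamma$ is bipartite, the levels of adjacent vertices differ by exactly one.
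\item A \emph{common neighbor} of a set of vertices is a vertex adjacent to all of its members.
\item An \emph{induced cycle} is a closed walk without repeated vertices in which only cyclically consecutive vertices are adjacent.
\end{enumerate}
\end{notation}

\begin{definition}[Bi-automatic group \cite{EPS92}]
Let $A=A^{-1}$ be a finite generating set of $G$, with word metric $d_A$. Words $W,U$ over $A$ are \emph{$c$-fellow-travellers} if $d_A(\overline{W(k)},\overline{U(k)})\leq c$ for all $k$. The group $G$ is \emph{bi-automatic} if for some such $A$ there are a regular language $L\subseteq A^*$ mapping onto $G$ and a constant $c$ with the following property: whenever $W,U\in L$ and $x,y\in A\cup\{\eps\}$ satisfy $\overline{xW}=\overline{Uy}$, the words $xW$ and $Uy$ are $c$-fellow-travellers.
\end{definition}

As usual, regularity may be checked with a non-deterministic finite automaton.

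\section{van Kampen diagrams}\label{sec:diagrams}

A \emph{diagram} over $\langle X\mid\RR\rangle$ is a finite, connected, simply connected planar $2$-complex whose oriented edges are labelled by letters of $X^{\pm1}$ (reversing an edge inverts its label), so that the boundary cycle of each region reads an element of $\RR$. It need not be a disc, and its boundary label need not be freely reduced. Once the image of one vertex is chosen, the $1$-skeleton maps to the Cayley graph preserving labels.

If $\overline W=1$, let $\Area(W)$ be the least $n$ such that $W$ is freely equal to a product of $n$ conjugates of relators. This number is unchanged by free reduction and by cyclic permutation. We quote one classical result; see \cite[Ch.~V, \S\S1--2]{LS77} and \cite[\S4]{Bri02}.

\begin{lemma}[van Kampen]\label{lem:vk}
If $\overline W=1$, then $\Area(W)$ is the least number of regions in a diagram with boundary label $W$. A diagram attaining this minimum is reduced: if an edge has a region on both sides (possibly the same one), then the two boundary cycles which start along this edge in a given direction read different elements of $\RR$.
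\end{lemma}

Suppose now that the boundary cycle of a diagram $M$ is divided into paths $\mu_1,\ldots,\mu_m$, $m\geq2$, whose terminal vertices $v_1,\ldots,v_m$ are distinct. We call the $v_i$ \emph{marked}. A \emph{node} is a vertex which is marked or has valence different from two. The nodes cut the $1$-skeleton into paths, called \emph{arcs}. Each $\mu_i$, and the boundary cycle of each region, is a concatenation of arcs. Each of the two sides of an arc is occupied either by a region or by one of the $\mu_i$. Let $\ell_i$ be the number of arcs in $\mu_i$ and $n(D)$ the number of arcs in the boundary cycle of a region $D$, both counted with multiplicity.

\begin{observation}\label{obs:delete}
Let an arc labelled $P$ lie between some $\mu_i$ and a region whose boundary, read starting along the arc, is $PQ$. Deleting the region and the open arc leaves a diagram with one region fewer, in whose boundary label this occurrence of $P$ has become $Q^{-1}$.
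\end{observation}

\begin{lemma}\label{lem:euler}
Assume that every unmarked node has valence at least four and that $n(D)\geq4$ for every region $D$. Then at least four of the $2m$ numbers $\val(v_i)$, $\ell_i$ are equal to one.
\end{lemma}

\begin{proof}
Let $M$ have $N$ nodes, $E$ arcs and $F$ regions, so that $N-E+F=1$. Counting ends and sides of arcs gives $\sum_v\val(v)=2E=\sum_D n(D)+\sum_i\ell_i$, where $v$ runs over the nodes. Hence
\begin{align*}
4&=\sum_v\bigl(4-\val(v)\bigr)+\sum_D\bigl(4-n(D)\bigr)-\sum_i\ell_i\\
&\leq\sum_i\bigl(2-\val(v_i)\bigr)+\sum_i(2-\ell_i).
\end{align*}
Every term in the last line is an integer not exceeding one.
\end{proof}

\section{From the descent property to bi-automaticity}\label{sec:criterion}

Throughout this section $G$ and $\Gamma$ are as in Theorem \ref{thm:criterion}.

\begin{definition}[Normal sequence]
Let $o$ be a vertex. For a non-empty set $S$ of vertices at level $k\geq1$, let $p_o(S)$ be the set of common neighbors of $S$ at level $k-1$. If $d(o,v)=n$, the \emph{normal sequence from $o$ to $v$} is $S_0,\ldots,S_n$, where
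\[
S_n=\{v\},\qquad S_{k-1}=p_o(S_k)\quad(1\leq k\leq n).
\]
We extend it by $S_k=\{v\}$ for $k>n$.
\end{definition}

All the terms are non-empty. For $S_{n-1}$ this is clear. For $1\leq k<n$, any vertex of $S_{k+1}$ is a common neighbor of $S_k$, so the descent property gives $S_{k-1}\neq\emptyset$. In particular $S_0=\{o\}$, and every $S_k$ has diameter at most two. Note also that $p_o$ reverses inclusions, and that $G$ carries normal sequences to normal sequences.

\begin{lemma}\label{lem:fellow}
Let $(S_k)$ and $(T_k)$ be the normal sequences from $o$ to $v$ and from $o'$ to $v'$, where $d(o,o')+d(v,v')\leq1$. Then $d(s,t)\leq3$ for all $k\geq0$, $s\in S_k$ and $t\in T_k$.
\end{lemma}

\begin{proof}
This is clear if $o=o'$ and $v=v'$. Otherwise, by symmetry, we may assume that $d(o,v)=n$ and $d(o',v')=n+1$. For $k>n$ the two terms are $\{v\}$ and $\{v'\}$, so only $k\leq n$ needs attention.

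Suppose that $o=o'$. Then $S_n=\{v\}\subseteq T_n$. Since $p_o$ reverses inclusions, one of $S_k,T_k$ contains the other for every $k\leq n$, and $d(s,t)\leq2$.

Suppose that $v=v'$. It is enough to prove, by downward induction on $k\leq n$, that
\begin{equation}\tag{$*_k$}
\text{one of the sets $S_k$, $T_k$ contains a common neighbor of the other.}
\end{equation}
For $k=n$ the vertex $v$ will do. Assume $(*_k)$ with $k\geq1$. The step is symmetric in the two sequences, so let $t\in T_k$ be a common neighbor of $S_k$. It is also a common neighbor of $T_{k-1}$, and $d(o,t)=k\pm1$.

If $d(o,t)=k-1$, then $t\in S_{k-1}$, which proves $(*_{k-1})$. If $d(o,t)=k+1$, then the vertices of $T_{k-1}$, being adjacent to $t$ and at distance $k-1$ from $o'$, are at distance exactly $k$ from $o$. By the descent property, $S_k\cup T_{k-1}$ has a common neighbor at distance $k-1$ from $o$. This vertex lies in $S_{k-1}$, and $(*_{k-1})$ follows again.
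\end{proof}

Next we recognize normal sequences locally.

\begin{definition}[Tight triple]
A triple $(S^-,S,S^+)$ of sets of vertices is \emph{tight} if:
\begin{enumerate}[(a)]
\item $S$ and $S^+$ are non-empty, and each vertex of $S$ is adjacent to each vertex of $S^+$.
\item $S^-\cap S^+=\emptyset$.
\item Every common neighbor of $S^+$ which has a neighbor in $S^-$ belongs to $S$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:local}
Let $S_0,\ldots,S_n$ be sets of vertices with $S_0=\{o\}$ and $S_n=\{v\}$, and put $S_{-1}=\emptyset$. Then $d(o,v)=n$ and these sets form the normal sequence from $o$ to $v$ if and only if $(S_{k-1},S_k,S_{k+1})$ is tight for all $0\leq k<n$.
\end{lemma}

\begin{proof}
In a normal sequence (a) and (b) are clear. Condition (c) holds because a vertex with neighbors at levels $k-1$ and $k+1$ is at level $k$.

Conversely, assume that the triples are tight. We show by induction on $k\geq1$ that $S_k$ lies at level $k$ and $p_o(S_k)=S_{k-1}$. The case $k=1$ follows from (a). Assume the claim for some $k<n$. A vertex of $S_{k+1}$ is a common neighbor of $S_k$ by (a), and is not in $S_{k-1}=p_o(S_k)$ by (b). It is therefore at level $k+1$. Thus $T=p_o(S_{k+1})$ contains $S_k$. The descent property provides a vertex
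\[
w\in p_o(T)\subseteq p_o(S_k)=S_{k-1}.
\]
All vertices of $T$ are adjacent to $w$, so $T\subseteq S_k$ by (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The set $A=\{a\in G\mid d(1,a)=2\}$ is finite and closed under inversion. It generates $G$, and $d_A=d/2$ on $G$. For a word $a_1\cdots a_n$ over $A$ write $g_0=1$ and $g_k=a_1\cdots a_k\in G$. Let $L$ consist of the words for which $d(1,g_n)=2n$ and
\[
g_k\in S_{2k}\qquad(0\leq k\leq n),
\]
where $(S_k)$ is the normal sequence from $1$ to $g_n$. Given $g\in G$, any choice of one vertex from each even term of the normal sequence from $1$ to $g$ defines a word of $L$ representing $g$. So $L$ maps onto $G$.

\smallskip\noindent\emph{Regularity.} Take as states the pairs $(Y,Z)$ of subsets of the ball of radius two about $1$ in $\Gamma$, with $1\in Z$. There are finitely many. The start state is $(\emptyset,\{1\})$, and a state is accepting if $Z=\{1\}$. There is a transition labelled $a$ from $(Y,Z)$ to $(Y',Z')$ when both
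\[
(Y,\,Z,\,aY')\qquad\text{and}\qquad(Z,\,aY',\,aZ')
\]
are tight. If $(Y_k,Z_k)_{0\leq k\leq n}$ is an accepting run on $a_1\cdots a_n$, set
\[
S_{2k-1}=g_kY_k,\qquad S_{2k}=g_kZ_k.
\]
Tightness is $G$-invariant, so by Lemma \ref{lem:local} this is the normal sequence from $1$ to $g_n$. As $g_k\in S_{2k}$, the word is in $L$. Conversely, for a word of $L$ the same two formulas define states $(Y_k,Z_k)$, and by Lemma \ref{lem:local} these form an accepting run.

\smallskip\noindent\emph{Fellow-travelling.} Let $W,U\in L$ and $x,y\in A\cup\{\eps\}$ satisfy $\overline{xW}=\overline{Uy}$. For every $k$, the elements $\overline{U(k)}$ and $\overline x\,\overline{W(k)}$ lie in the terms of index $2k$ of the normal sequences from $1$ to $\overline U$ and from $\overline x$ to $\overline{Uy}$. One passes from the first pair of endpoints to the second in at most four steps, each moving one endpoint along one edge. By Lemma \ref{lem:fellow} the two elements are at distance at most $12$ in $\Gamma$, hence at most $6$ in $d_A$. Replacing $xW(k)$ by $(xW)(k)$, and $U(k)$ by $(Uy)(k)$, moves each by at most one. So $xW$ and $Uy$ are $8$-fellow-travellers.
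\end{proof}

\section{The graph of cells}\label{sec:cells}

In this section $G=\langle X\mid\RR\rangle$ satisfies the algebraic $C(4)\&T(4)$ condition, and every generator occurs in some relator.

\begin{definition}[Cells and their graph]
For $g\in G$ and $R\in\RR$, the \emph{cell} $K(g,R)$ is the subset
\[
K(g,R)=\{\,g\overline U\mid U\text{ is a prefix of }R\,\}
\]
of $G$. Cells which are equal as sets are regarded as the same cell. The bipartite graph $\Gamma$ has the elements of $G$ as one part and the cells as the other, with $g$ adjacent to $K$ when $g\in K$.
\end{definition}

We have $K(g,R^{-1})=K(g,R)$, and $K(g,UV)=K(g\overline U,VU)$ for $UV\in\RR$. So every cell containing $g$ has the form $K(g,R)$, and $\Gamma$ is locally finite. It is connected because $g$ and $gx$ share a cell for each $x\in X$. The group acts on $\Gamma$ by left multiplication. What remains to be proved is the following.

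\begin{proposition}\label{prop:descent}
$\Gamma$ has the descent property.
\end{proposition}

The proof is given in Sub-Section \ref{ssec:descent}, after a lemma on cycles.

\subsection{Corners of induced cycles}

\begin{definition}[Spelling and cost]
Let $\gamma=(g_0,K_1,g_1,\ldots,K_m,g_m=g_0)$ be a closed walk in $\Gamma$, with indices read modulo $m$. A \emph{spelling} of $\gamma$ is a choice, for each $i$, of a relator $R_i\in\RR$ and a prefix $W_i$ of $R_i$ such that
\[
K_i=K(g_{i-1},R_i)\qquad\text{and}\qquad g_{i-1}\overline{W_i}=g_i.
\]
The word $W=W_1\cdots W_m$ then represents $1$, and the \emph{cost} of the spelling is the pair $(\Area(W),|W|)$. Costs are well-ordered lexicographically. Every closed walk has a spelling, and its \emph{cost} is the least cost of one.

A vertex $u$ of $\gamma$ is \emph{movable} if replacing it by a suitable vertex of $\Gamma$, adjacent to both neighbors of $u$ along $\gamma$, gives a closed walk of smaller cost.
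\end{definition}

\begin{lemma}\label{lem:corners}
An induced cycle in $\Gamma$ of length at least six has four movable vertices, no two of them consecutive. In particular, $\Gamma$ has no induced cycle of length six.
\end{lemma}

\begin{proof}
Write the cycle $\gamma$ as above, so $m\geq3$. Choose a spelling of least cost, and a diagram $M$ with $\Area(W)$ regions and boundary cycle $\mu_1\cdots\mu_m$, where $\mu_i$ is labelled by $W_i$. Map the $1$-skeleton of $M$ to the Cayley graph so that the terminal vertex $v_i$ of $\mu_i$ goes to $g_i$. Then the $v_i$ are distinct, and the vertices of $\mu_i$ go into $K_i$. We use the terminology of Section \ref{sec:diagrams}.

\smallskip\noindent\emph{Step 1. Unmarked nodes have valence at least four.} Let two cyclically consecutive edges leaving an unmarked vertex be labelled $a$ and $b$. The angle between them belongs to a region or to the interior of some $\mu_i$. In both cases, since $\RR$ is closed under cyclic permutation and inversion, some relator begins with $b$ and ends with $a^{-1}$. At a vertex of valence one we would have $a=b$, and this relator would not be cyclically reduced. At a vertex of valence three, with labels $a,b,c$, we would get relators $b\cdots a^{-1}$, $a\cdots c^{-1}$ and $c\cdots b^{-1}$, contrary to $T(4)$.

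\smallskip\noindent\emph{Step 2. Every region $D$ has $n(D)\geq4$.} By $C(4)$, it suffices to show that the label $P$ of an arc on the boundary of $D$ is a piece. If both sides of the arc are occupied by regions, this follows from Lemma \ref{lem:vk}. Otherwise the arc lies on some $\mu_i$. Orient it along $\mu_i$ and write accordingly
\[
W_i=UPU',\qquad R_i=W_iV.
\]
Let $PQ$ be the boundary label of $D$ read starting along the arc. Both $PQ$ and $PU'VU$ are in $\RR$, so $P$ is a piece unless $Q=U'VU$. In that case, deleting $D$ as in Observation \ref{obs:delete} replaces $W_i$ by $UQ^{-1}U'$, which is freely equal to $V^{-1}$. But $V^{-1}$ is a prefix of $R_i^{-1}$, and $K(g_{i-1},R_i^{-1})=K_i$. Using $(R_i^{-1},V^{-1})$ in place of $(R_i,W_i)$ thus gives a spelling of $\gamma$ with smaller area, a contradiction.

\smallskip
Call $g_i$ a \emph{corner} if $\val(v_i)=1$, and call $K_i$ a \emph{corner} if $\ell_i=1$. By Steps 1 and 2 and Lemma \ref{lem:euler}, there are at least four corners.

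\smallskip\noindent\emph{Step 3. Corners are movable, and no two are consecutive.} If $g_i$ is a corner, then $W_i$ ends with a letter $x$ and $W_{i+1}$ begins with $x^{-1}$. The element $g_ix^{-1}$ lies in both $K_i$ and $K_{i+1}$. Put it in place of $g_i$. Deleting the two letters, and shifting $R_{i+1}$ cyclically by one letter, gives a spelling of the new walk with the same area and smaller length.

If $K_i$ is a corner, then $\mu_i$ is a single arc. Its other side is not occupied by any $\mu_j$. For otherwise $j\neq i$, and $K_j$ would contain both $g_{i-1}$ and $g_i$, which is impossible in an induced cycle with $m\geq3$. So the other side is a region, with boundary label $W_iQ$, say. Put the cell $K(g_{i-1},W_iQ)$ in place of $K_i$, and spell it by the prefix $Q^{-1}$ of $(W_iQ)^{-1}$. By Observation \ref{obs:delete} the area decreases.

Finally, in this last situation $\mu_i$ has a region on one side and the exterior of $M$ on the other, so neither of its ends has valence one. Hence $g_{i-1}$ and $g_i$ are not corners.
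\end{proof}

\subsection{Common neighbors at the lower level}\label{ssec:descent}

\begin{proof}[Proof of Proposition \ref{prop:descent}]
Fix a base vertex $o$, and let $S$ be a non-empty set at level $k\geq1$ with a common neighbor at level $k+1$. The set $S$ is finite, and we use induction on its size. The case $|S|=1$ is trivial.

Let $S=\{u,u'\}$ with $u\neq u'$, and suppose that it has no common neighbor at level $k-1$. Consider the closed walks
\[
(a_j,\,a_{j+1},\ldots,a_k,\,v,\,b_k,\ldots,b_{j+1},\,b_j),\qquad a_k=u,\quad b_k=u',\quad a_j=b_j,
\]
in which $a_i$ and $b_i$ are at level $i$ for all $i$. Such walks exist, with $j=0$. By our supposition, each of them has $j\leq k-2$ and has $v$ at level $k+1$. Choose one with $j$ as large as possible and, subject to that, of least cost.

This walk is an induced cycle. Indeed, edges join only consecutive levels, and an equality $a_i=b_i$, or an edge $a_ib_{i+1}$ or $b_ia_{i+1}$, with $j<i<k$ would allow us to increase $j$ to $i$. Its length is at least six, so by Lemma \ref{lem:corners} it has a movable vertex other than $a_j$, $u$ and $u'$. If that vertex is $v$, its replacement is another common neighbor of $u$ and $u'$. If it is $a_i$ or $b_i$, its replacement has neighbors at levels $i-1$ and $i+1$, and so is at level $i$. Either way we get a walk of the same form, with the same $j$ and smaller cost. This is a contradiction.

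Now let $|S|\geq3$, and take distinct $u_1,u_2,u_3\in S$. By induction, $S\setminus\{u_i\}$ has a common neighbor $w_i$ at level $k-1$. If no $w_i$ were adjacent to $u_i$, then the $w_i$ would be distinct and
\[
(u_1,\,w_3,\,u_2,\,w_1,\,u_3,\,w_2,\,u_1)
\]
would be an induced cycle of length six, which Lemma \ref{lem:corners} forbids. So some $w_i$ is a common neighbor of $S$.
\end{proof}

\section{From the algebraic condition to bi-automaticity}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G=\langle X\mid\RR\rangle$ satisfy the algebraic $C(4)\&T(4)$ condition. For each generator $x$ which occurs in no relator, add a generator $x'$ and the relators $xx'$, $x'x$ and their inverses. The group is unchanged. No piece is created and the new relators contain no non-empty piece, so $C(4)$ persists. A new relator cancels only against its own inverse, so in a triple violating $T(4)$ with $R_1$ new we would have $R_3=R_2^{-1}=R_1$. But $R_1R_1$ is reduced, so $T(4)$ persists too.

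We may therefore form the graph $\Gamma$ of Section \ref{sec:cells}. By Proposition \ref{prop:descent} it satisfies the hypotheses of Theorem \ref{thm:criterion}, and $G$ is bi-automatic.
\end{proof}

\section{Appendix}

We indicate here what the earlier proofs require and which of their ideas reappear above.

\smallskip\noindent\emph{The proof of Weiss} \cite{Wei10}. Following \cite{GS91}, it passes by barycentric subdivision to a presentation of $G*F$, with $F$ free, whose relators have length four. Words are ordered by means of stable dominos. One must show that the associated stability graphs have no cycles, and that overlapping dominos can be put in good position simultaneously. The proof also quotes a thinness theorem for diagrams, the falsification by fellow-traveller principle, and the theorem that free factors of bi-automatic groups are bi-automatic. None of these steps is needed here. The edges of our graph, from a cell to its elements, play the role of the edges added by the subdivision, but only $G$ acts on it. The gap found by Weiss comes from the fact that the angle along a word depends on the diagram containing it. That difficulty does not arise for normal sequences, which are defined by distances in $\Gamma$ alone.

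\smallskip\noindent\emph{The proof through Helly groups} \cite{CCGHO}. It shows that the thickening of a simply connected $C(4)\&T(4)$ complex is a Helly graph, by analyzing intersections of cells and applying the local-to-global theorem of \cite{CCHO}. It then develops normal clique-paths and applies \'Swi\k{a}tkowski's criterion \cite{Swi06}. That route gives more, for instance the graphical case. For Theorem \ref{thm:main}, Lemma \ref{lem:corners} and Proposition \ref{prop:descent} replace both the analysis of intersections and the local-to-global theorem, and the Helly property for balls is never needed. Since $G$ is itself a part of $\Gamma$, the automaton can be written down directly.

\smallskip\noindent\emph{Sources of the ideas.} Lemma \ref{lem:euler} is a form of Lyndon's curvature formula \cite[Ch.~V, \S3]{LS77}. Hoda \cite{Hod20} proved that quadrizations of simply connected $C(4)\&T(4)$ complexes are quadric, and that the $1$-skeleta of quadric complexes are Bandelt's hereditary modular graphs \cite{Ban88}. Proposition \ref{prop:descent} is thus known in substance, and pushing a cycle across a corner is a familiar move in square diagrams. What we offer is a direct derivation from the presentation. The descent property is the interval condition from the theory of absolute retracts of bipartite graphs \cite{BDS87}, also called bi-Helly graphs.

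Normal forms built by repeated projection go back to Niblo and Reeves \cite{NR98} and to Januszkiewicz and \'Swi\k{a}tkowski \cite{JS06}. The reversal of inclusions in the first half of Lemma \ref{lem:fellow} is the device of \cite{JS06}, and reading an automaton off a local description is the method of \cite{Swi06}. Hoda and Huang \cite{HH26} report on work in preparation by Hoda and Munro about directed geodesics in bi-Helly graphs and their local characterization. We have not seen that manuscript, and we claim no priority for normal sequences or for the statements of Section \ref{sec:criterion}.

\end{document}
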